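\documentclass[11pt]{article}
\usepackage[textwidth=160mm,textheight=220mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Mod}{\mathrm{Mod}}

\begin{document}
\title{\textbf{Exceptional exponents in products of mapping classes}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\phi$ and $f$ be arbitrary mapping classes of a surface. We prove that the exponents $j$ for which $\phi^jf$ is not pseudo--Anosov form a union of at most $N$ integers and arithmetic progressions, where $N$ depends only on the surface. We also prove the analogue for products of several powers. The method extends Fathi's theorem on Dehn twists to pure mapping classes, with exceptional intervals whose length has the optimal order. We answer Ivanov's question on multitwists in the negative and prove a corrected form of it. Finally, if $f$ moves a curve $a$ by at least $5$ in the curve graph, then $\psi f$ is pseudo--Anosov for all but boundedly many $\psi$ fixing $a$. This removes the lower bound on the exponent from a theorem of Watanabe.
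\end{abstract}

\section{Introduction}
Throughout, $S$ is a connected oriented surface of finite type, $\chi(S)$ is its Euler characteristic, and $\xi(S)\geq 2$ is the number of curves in a pants decomposition. We write $\Mod(S)$ for the mapping class group, $t_a$ for the Dehn twist about a curve $a$, and $(C(S),d_S)$ for the curve graph; see \cite{FM}. By the Nielsen--Thurston classification, a mapping class is pseudo--Anosov exactly when it has no periodic curve. By Masur--Minsky \cite{MM1}, this is also equivalent to positivity of the stable length
$$\|f\|=\lim_{j\to\infty}\frac{d_S(x,f^j(x))}{j}.$$
We use the following quantitative version, due to Gadre--Tsai.

\begin{theorem}[\cite{GT}]\label{GT}
There is a universal $\kappa>0$ such that $\|f\|\geq\kappa/\chi(S)^2$ for every pseudo--Anosov $f\in\Mod(S)$.
\end{theorem}

In a family of mapping classes, we call a value of the parameter \emph{exceptional} if the corresponding class is not pseudo--Anosov. Our purpose is to describe the exceptional exponents of the family $\phi^jf$ without any assumption on $\phi$ or $f$. An \emph{interval} of exponents means a set of consecutive integers.

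\subsection{Related results and questions}
The following results are the closest to ours.
\begin{itemize}
\item Thurston \cite{Thu} and Penner \cite{Pen} obtained pseudo--Anosov classes by twisting in opposite directions about two multicurves which together fill.

\item For closed $S$ and pseudo--Anosov $f$, Long--Morton \cite{LM} proved that $t_a^jf$ has finitely many exceptional exponents. Fathi \cite{Fathi} proved that they lie in an interval of $7$ integers, assuming only that the $f$--orbit of $a$ fills. Boyer--Gordon--Zhang \cite{BGZ} lowered $7$ to $6$ for pseudo--Anosov $f$.

\item Ivanov \cite[Problem 5]{IvP} considered a multitwist $\phi=t_{a_1}^{\pm1}\cdots t_{a_r}^{\pm1}$ such that the $f$--orbits of the $a_i$ fill. He asked whether the exceptional exponents of $\phi^jf$ lie in an interval of $N_S$ integers, where $N_S$ depends only on $S$. He also asked the weaker question whether there are at most $N_S$ of them.

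\item Watanabe \cite[Theorem 1.3]{Wat} treated pure classes $\phi$ fixing a curve $a$ with $d_S(a,f(a))>4$. He found a finite set $\mathcal W$ of subsurfaces with the following property. If $\phi$ acts loxodromically on the curve graph of a subsurface outside $\mathcal W$, then $\phi^jf$ is pseudo--Anosov once $|j|$ exceeds an explicit constant of order $\chi(S)^2$.

\item Mangahas \cite{Man} and Clay--Leininger--Mangahas \cite{CLM} identified the pseudo--Anosov elements in certain groups generated by high powers of reducible classes. Koberda \cite{Kob} showed that high powers of an irredundant family generate a right--angled Artin group, and Runnels \cite{Run} made this effective. In the last three papers the required power depends on the configuration of the generators.
\end{itemize}

\subsection{Results}
Our main theorem has the form of a uniform Skolem--Mahler--Lech theorem.

\begin{theorem}\label{main}
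For every $m\geq1$ there is $N=N(S,m)$ such that, for all $\phi_1,\dots,\phi_m,f\in\Mod(S)$, the set
$$\{(n_1,\dots,n_m)\in\Z^m \mid \phi_1^{n_1}\cdots\phi_m^{n_m}f\text{ is not pseudo--Anosov}\}$$
is a union of at most $N$ cosets of subgroups. Each of these subgroups has index at most $N$ in a direct summand of $\Z^m$.

In particular, the exceptional exponents of $\phi^jf$ form a union of at most $N(S,1)$ sets, each a single integer or a two--sided arithmetic progression of difference at most $N(S,1)$.
\end{theorem}

Progressions do occur (Example \ref{ex1}). For pure classes we give conditions that exclude them, together with sharper bounds. This needs some terminology.

\begin{definition}
\begin{itemize}
\item A \emph{domain} is an isotopy class of connected essential subsurfaces $Y\subseteq S$, where $Y$ is an annulus or $\xi(Y)\geq1$. Two domains are \emph{disjoint} if they are distinct and have disjoint representatives.
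\item A curve \emph{cuts} $Y$ if it cannot be isotoped off $Y$. A family of domains \emph{fills} if every curve cuts one of them.
\item A \emph{piece} with domain $Y$ is a nonzero power of the twist about the core if $Y$ is an annulus. Otherwise it is a class that is supported on $Y$ and is pseudo--Anosov there.
\item A \emph{pure} mapping class is a product of pieces with pairwise disjoint domains. There are at most $\xi(S)$ such pieces.
\end{itemize}
\end{definition}

In the next two theorems, $C$ is a universal constant.

\begin{theorem}\label{pure}
Let $f\in\Mod(S)$, and let $\phi=w_1\cdots w_r$ be pure, where the piece $w_i$ has domain $Y_i\neq S$. Assume that
\begin{enumerate}
\item[(a)] the domains $f^n(Y_i)$, for $n\in\Z$ and $1\leq i\leq r$, fill;
\item[(b)] if $f^n(Y_i)=Y_k$ for some $n$ and some $i\neq k$, then $w_i$ and $w_k$ are powers of Dehn twists with exponents of the same sign.
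\end{enumerate}
Then the exceptional exponents of $\phi^jf$ lie in at most $4r$ intervals, each containing at most $C\chi(S)^2$ integers. If $r=1$, one interval suffices.
\end{theorem}

Condition (a) is Fathi's hypothesis, and without it every exponent is exceptional (Lemma \ref{nofill}). Condition (b) is vacuous for $r=1$ and cannot be omitted in general (Example \ref{ex1}). At least $r$ intervals may be needed (Example \ref{ex2}), and the order $\chi(S)^2$ is optimal for $r=1$ (Example \ref{ex3}).

Example \ref{ex1} shows that both of Ivanov's questions have a negative answer on every closed surface of genus at least $2$. By Example \ref{ex2}, the stronger one fails even for positive multitwists and pseudo--Anosov $f$. The weaker one, however, fails only for families with no pseudo--Anosov member at all.

\begin{theorem}\label{multi}
Let $f\in\Mod(S)$, and let $\phi$ be a product of nonzero powers of twists about $r$ disjoint curves. Either no $\phi^jf$ is pseudo--Anosov, or the exceptional exponents lie in at most $r$ intervals containing at most $C\xi(S)$ integers in total. The second alternative holds whenever (a) and (b) hold.
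\end{theorem}

The order $\xi(S)$ is optimal by Example \ref{ex2}. Our last result keeps Watanabe's hypothesis on $f$ and treats the whole stabilizer of $a$ at once.

\begin{theorem}\label{coset}
There is $N=N(S)$ with the following property. If $d_S(a,f(a))>4$, then for all but at most $N$ of the classes $\psi\in\Mod(S)$ fixing $a$, the class $\psi f$ is pseudo--Anosov and
$$d_S(a,f(a))-4\leq\|\psi f\|\leq d_S(a,f(a)).$$
\end{theorem}

\begin{remark}
Theorem \ref{coset} implies Watanabe's theorem with its lower bound on $|j|$ replaced by $j\neq0$. Indeed, let $\mathcal W$ consist of the domains on whose curve graphs some excluded pure class $\psi$ acts loxodromically. If a pure class $\phi$ fixing $a$ acts loxodromically on a domain outside $\mathcal W$, then so does each of its nonzero powers, so none of these powers is excluded. Moreover $|\mathcal W|\leq N\xi(S)$, independently of $f$. The hypothesis $d_S(a,f(a))>4$ is sharp (Example \ref{ex4}).

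We do not compute $N$ or $C$. In particular, for a single Dehn twist we do not improve the numbers in \cite{Fathi,BGZ}.
\end{remark}

\subsection{Plan of the paper}
In \S\ref{back} we discuss the earlier methods and state the tools we use. In \S\ref{warm} we prove Theorem \ref{coset} by combining an estimate of Watanabe with a count of markings. In \S\ref{mainsec} we write a family of mapping classes as a word in pieces. A ping--pong argument handles reduced words (Proposition \ref{windows}), and other words can be shortened (Lemma \ref{shorten}). Theorems \ref{main}, \ref{pure} and \ref{multi} follow from these two facts. The examples are in \S\ref{examples}.

\section{Background}\label{back}

\subsection{The approaches of Long--Morton and Fathi}
Long--Morton realize the mapping tori of the classes $t_a^jf$ as Dehn fillings of one hyperbolic manifold. Fathi excludes periodic foliations by estimating how twisting changes intersection numbers. Both arguments are specific to twists. We borrow from Fathi the idea of following a curve under $f$ until it first meets the twisting curve.

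\subsection{Watanabe's approach}
Watanabe shows that the orbit of $a$ makes linear progress in $C(S)$. We use his estimate in the following form; the notation $d_Z$ is recalled below.

\begin{proposition}[{\cite[Proposition 3.6]{Wat}}]\label{wat}
There is a universal $M_0$ with the following property. Suppose $d_S(a,g(a))>3$, and $d_Z(g^{-1}(a),g(a))>M_0$ for some domain $Z$ not cut by $a$. Then $d_S(a,g^i(a))\geq i\,(d_S(a,g(a))-4)+4$ for all $i\geq2$.
\end{proposition}

Each iterate loses up to $4$, so this estimate gives no information when $f$ moves $a$ only a short distance.

\subsection{Our approach}
We exclude periodic curves directly, by recording their positions along the axes of the pieces. No progress in $C(S)$ is required. The notation $O(x)$ denotes a quantity bounded in absolute value by a universal multiple of $x$. In particular the multiple does not depend on $S$.

\subsubsection{Subsurface projections}
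For a domain $Y$, let $C(Y)$ be its curve graph and $\pi_Y$ the subsurface projection of \cite{MM2}. Thus $\pi_Y(b)\neq\emptyset$ exactly when $b$ cuts $Y$. Put $d_Y(b,b')=\operatorname{diam}(\pi_Y(b)\cup\pi_Y(b'))$. The projection of a multicurve has diameter $O(1)$. For an annulus, $\partial Y$ means its core, and $\xi(Y)=-1$. For non--annular $Y$, we write $\Mod(Y)$ for the mapping class group of its interior.

Two distinct domains that are not disjoint either \emph{overlap}, meaning that the boundary of each cuts the other, or one is \emph{nested} in the other. If $Y$ is nested in $Z$, then $\xi(Y)<\xi(Z)$, the multicurve $\partial Y$ cuts $Z$, and every curve cutting $Y$ cuts $Z$. An annulus about a component of $\partial Z$, with $Z$ non--annular, counts as disjoint from $Z$.

If $Y$ is an annulus with core $a$ and $b$ cuts $Y$, then the sets $\pi_Y(t_a^n(b))$ are $O(1)$--dense in $C(Y)$, and $d_Y(b,t_a^n(b))=|n|+O(1)$ \cite[\S2.4]{MM2}. The next lemma is a version of \cite[Lemma 3.1]{Run}.

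\begin{lemma}\label{away}
Let $u$ be a product of classes supported on pairwise disjoint domains $Z_1,\dots,Z_q$, all disjoint from $Y$. If $Y$ is not an annulus, then $u$ acts trivially on $C(Y)$. If $Y$ is an annulus whose core $a$ lies in no $\partial Z_l$, then $u$ moves every point of $C(Y)$ by $O(1)$.
\end{lemma}
\begin{proof}
The first assertion is clear. For the second, extend $a\cup\bigcup\partial Z_l$ to a pants decomposition. Choose a curve $b$ crossing $a$ and no other pants curve. Then $u$ fixes $a$ and $b$, and hence every $t_a^n(b)$. The projections of these curves are $O(1)$--dense.
\end{proof}

\subsubsection{Loxodromic actions of pieces}\label{lox}
The graphs $C(Y)$ are hyperbolic with a universal constant \cite{MM1,Aou,HPW}. A piece $w$ with domain $Y$ acts loxodromically on $C(Y)$, and we write $\tau(w)$ for its stable length there. We have $\tau(t_a)=1$. After decreasing $\kappa$ to cover annuli and the case $\xi(Y)=1$, Theorem \ref{GT} gives
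\begin{equation}\label{tau}
\tau(w)\geq\kappa/\chi(S)^2 .
\end{equation}

Choose an \emph{axis} $\gamma_w:\mathbb R\to C(Y)$, that is, a $(1,O(1))$--quasigeodesic of vertices running from the repelling to the attracting fixed point of $w$. The \emph{height} $h_w(x)$ of $x\in C(Y)$ is the parameter of a closest point of the axis. The height of a multicurve cutting $Y$ is the height of a chosen point of its projection. We use the following standard properties of closest point projection in a hyperbolic space.
\begin{enumerate}
\item[(H1)] $|h_w(x)-h_w(y)|\leq d_Y(x,y)+O(1)$, and $h_w(\gamma_w(t))=t+O(1)$.
\item[(H2)] $h_w(w^nx)=h_w(x)+n\tau(w)+O(1)$, and $w^n\gamma_w(t)$ is within $O(1)$ of $\gamma_w(t+n\tau(w))$, for all $n\in\Z$.
\item[(H3)] If $|h_w(x)-h_w(y)|$ exceeds a universal constant, then every geodesic $[x,y]$ passes within $O(1)$ of $\gamma_w(t)$ for each $t$ between $h_w(x)$ and $h_w(y)$.
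\item[(H4)] Every point of a geodesic $[x,y]$ has height between $h_w(x)$ and $h_w(y)$, up to $O(1)$.
\end{enumerate}
The error in (H2) is independent of $n$. Indeed, $w^n$ shifts the axis by some number $\tau_n$ up to $O(1)$, and $\tau_{n+n'}=\tau_n+\tau_{n'}+O(1)$ forces $\tau_n=n\tau(w)+O(1)$.

Two pieces are \emph{parallel} if they have the same domain $Y$ and the same pair of fixed points in $\partial C(Y)$. Pieces with the same annular domain are always parallel.

\subsubsection{Key tools}
The three parts of the next theorem are due, respectively, to Behrstock \cite{Beh} and, for the last two, Masur--Minsky \cite{MM2}. Universality of the constants is due to Leininger (see \cite{Man}), Webb \cite{Webb}, and Bestvina--Bromberg--Fujiwara \cite{BBF}.

\begin{theorem}\label{tools}
There is a universal $M$ such that the following hold.
\begin{enumerate}
\item If $Y$ and $Z$ overlap, $b$ cuts $Y$, and $d_Y(b,\partial Z)>M$, then $b$ cuts $Z$ and $d_Z(b,\partial Y)\leq M$.
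\item If $Y$ is nested in $Z$ and every vertex of a geodesic $[x,y]$ in $C(Z)$ cuts $Y$, then $d_Y(x,y)\leq M$.
\item For any curves $b,b'$, only finitely many domains $Y$ cut by both satisfy $d_Y(b,b')>M$.
\end{enumerate}
\end{theorem}

We also apply (2) to curves $b,b'$ of $S$ cutting $Z$, as follows. If a geodesic from $\pi_Z(b)$ to $\pi_Z(b')$ stays farther than a suitable universal constant from $\pi_Z(\partial Y)$, then $b$ and $b'$ cut $Y$ and $d_Y(b,b')=O(1)$. To see this, note that the endpoint $x\in\pi_Z(b)$ is equal to or disjoint from a component of $b\cap Z$. That component is far from $\partial Y$, so it meets $Y$ essentially, and therefore $d_Y(b,x)=O(1)$.

\begin{theorem}\label{acyl}
Let $Y$ be a non--annular domain.
\begin{enumerate}
\item \textup{(Bowditch \cite{Bow}; classical if $\xi(Y)=1$.)} For each $\rho$ there are $R,P$ such that, if $d_Y(x,y)\geq R$, then at most $P$ elements of $\Mod(Y)$ move both $x$ and $y$ by at most $\rho$.
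\item \textup{(McCarthy \cite{McC}.)} The subgroup of $\Mod(Y)$ fixing both fixed points of a pseudo--Anosov element has the form $F\rtimes\Z$ with $F$ finite.
\end{enumerate}
\end{theorem}

Finite subgroups of $\Mod(Y)$ have bounded order. Hence there is $p=p(S)\geq1$ such that, in every group $F\rtimes\Z$ as above, all $p$th powers lie in the factor $\Z$. We fix this $p$. We also use that there is $q=q(S)\geq 1$ such that $\phi^q$ is pure for every $\phi\in\Mod(S)$ \cite{IvB}.

The last tool concerns complete clean markings. It is needed only in \S\ref{warm}.

\begin{theorem}\label{mark}
\begin{enumerate}
\item \textup{(\cite[\S2]{BM}.)} There is $K_0=K_0(S)$ such that, for every curve $a$ and marking $\nu$, some marking $\mu$ with $a$ in its base satisfies $d_Z(\mu,\nu)\leq K_0$ for all domains $Z$ not cut by $a$.
\item \textup{(\cite{MM2}.)} For every $K$ there is $N=N(S,K)$ such that, for any marking $\mu$, at most $N$ mapping classes $u$ satisfy $d_Z(\mu,u(\mu))\leq K$ for all domains $Z$.
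\end{enumerate}
\end{theorem}

Part (2) follows from the distance formula, since $\Mod(S)$ acts properly and cocompactly on the marking graph.

\section{Construction}

\subsection{Warm--up}\label{warm}
The idea is that any two classes to which Proposition \ref{wat} does not apply are a bounded distance apart.

\begin{proof}[Proof of Theorem \ref{coset}]
Let $\mathcal Z$ be the set of domains not cut by $a$. It is invariant under the stabilizer of $a$, and every curve at distance at least $3$ from $a$ cuts all its members. Call a class $\psi$ fixing $a$ \emph{bad} if
$$d_Z(f^{-1}(a),\psi f(a))\leq M_0\quad\text{for all }Z\in\mathcal Z.$$
For $g=\psi f$ we have $g^{-1}(a)=f^{-1}(a)$ and $d_S(a,g(a))=d_S(a,f(a))$. If $\psi$ is not bad, Proposition \ref{wat} gives $\|g\|\geq d_S(a,f(a))-4>0$. The upper bound on $\|g\|$ is the triangle inequality. It remains to count the bad classes.

Fix a bad class $\psi_0$, if there is one, and put $b=\psi_0f(a)$. Apply Theorem \ref{mark}(1) to a marking with $b$ in its base. This gives a marking $\mu$ with $a$ in its base and $d_Z(\mu,b)\leq K_0+O(1)$ for all $Z\in\mathcal Z$. Let $\psi$ be bad and put $u=\psi\psi_0^{-1}$, so that $u(b)=\psi f(a)$. For $Z\in\mathcal Z$,
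$$d_Z(\mu,u(\mu))\leq d_Z(\mu,b)+d_Z(b,u(b))+d_{u^{-1}(Z)}(b,\mu)\leq 2K_0+2M_0+O(1).$$
For $Z\notin\mathcal Z$ we have $d_Z(\mu,u(\mu))=O(1)$, because both bases contain $a$. Theorem \ref{mark}(2) now bounds the number of possible $u$, and hence of bad $\psi$, in terms of $S$.
\end{proof}

\subsection{The main theorem}\label{mainsec}

\subsubsection{Comparing two axes}
The first lemma is a known consequence of acylindricity; compare Fujiwara \cite{Fuj}. We include the proof.

\begin{lemma}\label{fellow}
There is $D_0=D_0(S)$ with the following property. If $v,w$ are non--parallel pieces with the same domain and $\tau(v)\leq\tau(w)$, then $h_w$ varies by at most $D_0\tau(w)$ on $\gamma_v$.
\end{lemma}
\begin{proof}
The common domain $Y$ is not an annulus. Let $I\subset\mathbb R$ be a long segment whose endpoints are values of $h_w$ on $\gamma_v$. By (H3), $\gamma_w(I)$ lies within $O(1)$ of $\gamma_v$. After inverting $v$ if necessary, (H2) shows that $v\gamma_w(t)$ is within $O(1)$ of $\gamma_w(t+\tau(v))$ whenever both parameters lie in $I$. Hence, for $n\geq0$, the commutator $w^{-n}v^{-1}w^nv$ moves $\gamma_w(t)$ by at most a universal $\rho$ whenever $[t,t+(n+1)\tau(w)]\subset I$.

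Take $R,P$ from Theorem \ref{acyl}(1). If the length of $I$ exceeds $(P+1)\tau(w)+R+O(1)$, then two of the commutators with $0\leq n\leq P$ agree in $\Mod(Y)$. Then $v$ commutes there with a nonzero power of $w$, so $v$ and $w$ are parallel. This is a contradiction, and the lemma follows from \eqref{tau}.
\end{proof}

For pieces $v,w$ with domains $Y,Z$, write $v\prec w$ if $(\xi(Y),\tau(v))$ is lexicographically smaller than $(\xi(Z),\tau(w))$.

The next lemma is an oriented version of the Behrstock inequality for axes in \cite[\S3.3]{Run}, where it is attributed to Sun. When $v\prec w$, the two ends of $\gamma_w$ may have very different heights along $\gamma_v$. We record the two heights separately, and this is what keeps the constants uniform.

\begin{lemma}\label{markers}
There are a universal $B$ and a constant $D=D(S)$ with the following property. Let $v,w$ be non--parallel pieces whose domains $Y,Z$ are not disjoint. Put $B_v=B_w=B$ if $Y\neq Z$, and put $B_v=D\tau(v)$, $B_w=D\tau(w)$ if $Y=Z$. Then there are numbers $m_v(w,\pm1)$ and $m_w(v,\pm1)$ such that the following statements hold, and also hold with $v$ and $w$ exchanged.
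\begin{enumerate}
\item If $\partial Z$ cuts $Y$, then $m_v(w,\pm1)=h_v(\partial Z)$.
\item $m_v(w,1)=m_v(w,-1)$ unless $v\prec w$.
\item Let $\epsilon,\eta\in\{\pm1\}$. If a curve $b$ cuts $Y$ and $\epsilon\,(h_v(b)-m_v(w,\eta))>B_v$, then $b$ cuts $Z$ and $\eta\,(h_w(b)-m_w(v,\epsilon))\leq B_w$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $Y$ and $Z$ overlap, define the numbers by (1). Then (3) follows from Theorem \ref{tools}(1) and (H1).

Otherwise we may assume that $Y$ is nested in $Z$, or that $Y=Z$ and $\tau(v)\leq\tau(w)$. In the first case, put $X=\pi_Z(\partial Y)$ and $z=h_w(\partial Y)$. In the second, let $X$ be the image of $\gamma_v$ and let $z$ be a value of $h_w$ on $X$. Then $|h_w-z|\leq\Delta$ on $X$, where $\Delta=O(1)$ in the first case and $\Delta=D_0\tau(w)$ in the second. For a constant $R$, put
$$U_\eta=\{b \mid b\text{ cuts }Z\text{ and }\eta\,(h_w(b)-z)>\Delta+R\}.$$
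By (H4) and (H1), a geodesic of $C(Z)$ joining the projections of two curves in $U_\eta$ stays at distance at least $R-O(1)$ from $X$. Fix a large universal $R$. Then all curves in $U_\eta$ cut $Y$, and $h_v$ varies on $U_\eta$ by at most a universal $R'$. In the first case this follows from Theorem \ref{tools}(2). In the second it follows from (H3) for $v$.

Set $m_w(v,\pm1)=z$. Let $m_v(w,\eta)$ be the value of $h_v$ at some vertex of $\gamma_w$ that belongs to $U_\eta$. Suppose $B_v\geq R'$ and $B_w\geq\Delta+R$. If $b$ satisfies the hypothesis of (3), then $b$ cuts $Z$ and $b\notin U_\eta$, which gives the conclusion. If $b$ cuts $Z$ and $\eta(h_w(b)-z)>B_w$, then $b\in U_\eta$. So $b$ cuts $Y$ and $|h_v(b)-m_v(w,\eta)|\leq B_v$, which gives (3) with $v$ and $w$ exchanged.

Statement (1) holds by construction. So does (2), except possibly when $Y=Z$ and $\tau(v)=\tau(w)$. In that case Lemma \ref{fellow} shows that the numbers $m_v(w,\pm1)$ differ by at most $D_0\tau(v)$. We replace one by the other and require $B_v\geq R'+D_0\tau(v)$. By \eqref{tau}, suitable $B$ and $D$ meet all these requirements.
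\end{proof}

\subsubsection{Words}
\begin{definition}
Let $A$ be a free abelian group of finite rank. A \emph{letter} over $A$ with domain $Y$ is a homomorphism $\theta:A\to\Mod(S)$ of the form
$$\theta(\alpha)=w^{L(\alpha)}\beta(\alpha).$$
Here $w$ is a piece with domain $Y$, the map $L:A\to\Z$ is a nonzero homomorphism, and $\beta$ is a homomorphism to the group generated by the twists about $\partial Y$. If $Y$ is an annulus, we require that $w$ be the Dehn twist and that $\beta$ be trivial. A \emph{word} over $A$ is an expression
$$g(\alpha)=\theta_1(\alpha)\cdots\theta_s(\alpha)f,$$
where the $\theta_i$ are letters, $s\geq0$, and $f\in\Mod(S)$. Two families indexed by $A$ are \emph{equivalent} if their values are conjugate for each $\alpha$.
\end{definition}

For $s\geq1$ we extend the letters to all $i\in\Z$ by $\theta_{i+s}=f\theta_if^{-1}$. Their data then satisfy $w_{i+s}=fw_if^{-1}$, $Y_{i+s}=f(Y_i)$ and $L_{i+s}=L_i$. The word \emph{fills} if $\{Y_i\}_{i\in\Z}$ fills.

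Let $i^+$ be the least $k>i$ such that $Y_k$ is not disjoint from $Y_i$, and let $i^-$ be the greatest such $k<i$. The domains $Y_i,f(Y_i),\dots,f^{\xi(S)}(Y_i)$ cannot be pairwise disjoint. Hence $i^\pm$ exist and $|i^\pm-i|\leq s\xi(S)$. The word is \emph{reduced} if, for every $i$:
\begin{enumerate}
\item[(R1)] $w_i$ and $w_{i^+}$ are not parallel;
\item[(R2)] if $Y_i$ is an annulus, its core lies in no $\partial Y_k$ with $i^-<k<i^+$ and $k\neq i$.
\end{enumerate}

If $Y_i$ is not an annulus, put $\ell_i=1$. If it is an annulus, consider the two strings $(Y_k)_{i^-<k<i}$ and $(Y_k)_{i<k<i^+}$. Let $\ell_i\geq1$ be least such that each string splits into at most $\ell_i$ consecutive blocks of pairwise disjoint domains. Thus $\ell_i\leq s\xi(S)$.

\begin{lemma}\label{nofill}
Let $g$ be a word with $s\geq1$.
\begin{enumerate}
\item If $g$ does not fill, then every $\alpha\in A$ is exceptional.
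\item If $Y_{i^+}=Y_i\neq S$ and $i^+\equiv i\pmod s$ for some $i$, then $g$ does not fill.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $c$ cut no $Y_i$. The same is true of every $f^k(c)$, so all letters fix these curves and $g(\alpha)^k(c)=f^k(c)$. This orbit stays within distance $1$ of $\partial Y_1$, so $\|g(\alpha)\|=0$.

(2) Write $i^+=i+ks$, so that $f^k(Y_i)=Y_i$. Translating by powers of $f^k$ shows that every $Y_l$ is equal to or disjoint from $Y_i$. Hence $\partial Y_i$ cuts no $Y_l$.
\end{proof}

The following proposition is the central step.

\begin{proposition}\label{windows}
Let $g$ be a reduced word that fills. There are sets $E_1,\dots,E_s\subset\Z$ such that $g(\alpha)$ is pseudo--Anosov whenever $L_i(\alpha)\notin E_i$ for all $1\leq i\leq s$. Each $E_i$ is a union of at most four intervals, and one interval suffices if $Y_{i^+}$ and $Y_{i^-}$ both overlap $Y_i$. The number of integers in each interval is
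\begin{itemize}
\item $O(\ell_i)$ if $Y_i$ is an annulus;
\item $O(\chi(S)^2)$ if $Y_i$ is not an annulus and differs from both $Y_{i^+}$ and $Y_{i^-}$;
\item bounded in terms of $S$ in the remaining case.
\end{itemize}
\end{proposition}

\begin{proof}
Write $\tau_i=\tau(w_i)$. Choose axes and heights $h_i=h_{w_i}$ so that $h_{i+s}(f(b))=h_i(b)$. Call indices $i<k$ \emph{adjacent} if $k=i^+$ or $i=k^-$. If adjacent indices have the same domain, then both equalities hold. So by (R1), Lemma \ref{markers} applies to every adjacent pair. Denote the resulting numbers by $m_i(k,\pm1)$ and $m_k(i,\pm1)$, and choose them invariantly under shifting indices by $s$.

Put $B_i=B$ if $Y_i$ differs from both $Y_{i^\pm}$, and $B_i=B+D\tau_i$ otherwise. Put $T_i=K(B_i+\ell_i)$, where $K$ is a large universal constant. None of the error terms below depends on $K$. Define
$$E_i=\bigcup_{\epsilon,\eta=\pm1}\bigl\{n\in\Z \bigm| |m_i(i^+,\eta)+n\tau_i-m_i(i^-,\epsilon)|\leq T_i\bigr\}.$$
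Each of the four intervals has at most $2T_i/\tau_i+1$ elements. The assertions about the shape and size of $E_i$ therefore follow from \eqref{tau} and Lemma \ref{markers}(1).

Fix $\alpha$ such that $n_i:=L_i(\alpha)\notin E_i$ for all $i$. Abbreviate $\theta_i(\alpha)$ to $\theta_i$ and $g(\alpha)$ to $g$. We show that $g$ has no periodic curve.

\medskip\noindent\emph{Step 1: choice of signs.}
We choose signs $\epsilon_i=\epsilon_{i+s}$ such that, with
$$m_i^+=m_i(i^+,\epsilon_{i^+})\qquad\text{and}\qquad m_i^-=m_i(i^-,-\epsilon_{i^-}),$$
we have
$$\Gamma_i:=\epsilon_i\,(m_i^++n_i\tau_i-m_i^-)>T_i.$$
To do this, treat the residues modulo $s$ in non--increasing order of $(\xi(Y_i),\tau_i)$. By Lemma \ref{markers}(2), the numbers $m_i^\pm$ depend only on signs that have already been chosen. Since $n_i\notin E_i$, one choice of $\epsilon_i$ works.

\medskip\noindent\emph{Step 2: ping--pong.}
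A \emph{trajectory} is a sequence of curves $(c_i)_{i\in\Z}$ with $c_{i+1}=\theta_i^{-1}(c_i)$. Its \emph{position} at $i$ is defined when $c_i$ cuts $Y_i$, and then equals
$$x_i=\epsilon_i\,(h_i(c_i)-m_i^-)/\Gamma_i .$$
An inequality involving $x_i$ will include the assertion that $x_i$ is defined. Boundary twists act trivially on the curve graph of a non--annular domain, so (H2) gives
\begin{equation}\label{exit}
-\epsilon_i\,(h_i(c_{i+1})-m_i^+)=(1-x_i)\Gamma_i+O(1).
\end{equation}
We claim that, for adjacent $i<k$,
\begin{equation}\label{pp}
x_i\leq\tfrac34\ \Longrightarrow\ x_k<\tfrac14,\qquad\qquad x_k\geq\tfrac14\ \Longrightarrow\ x_i>\tfrac34 .
\end{equation}

Suppose first that $k=i^+$, and put $b=c_k$. The letters strictly between $i$ and $k$ have domains disjoint from $Y_i$. Hence $b$ cuts $Y_i$ exactly when $c_i$ does. In that case (R2) and Lemma \ref{away} give $h_i(b)=h_i(c_{i+1})+O(\ell_i)$. By definition, $m_i(k,\epsilon_k)=m_i^+$.

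We also have $m_k(i,-\epsilon_i)=m_k^-+O(1)$. This is trivial if $k^-=i$. Otherwise $i<k^-<k$, so $Y_i$ and $Y_{k^-}$ are disjoint from each other, while neither is disjoint from $Y_k$. It follows that $Y_k$ is neither equal to nor nested in either of them. So $\partial Y_i$ and $\partial Y_{k^-}$ both cut $Y_k$. Their union is a multicurve, and the estimate follows from Lemma \ref{markers}(1) and (H1).

Suppose next that $i=k^-$, and put $b=c_{i+1}$. The same reasoning, with the roles of the indices reversed, gives $h_k(b)=h_k(c_k)+O(\ell_k)$, $m_k(i,-\epsilon_i)=m_k^-$, and $m_i(k,\epsilon_k)=m_i^++O(1)$.

In both cases, $b$ cuts $Y_i$ exactly when $x_i$ is defined, and $b$ cuts $Y_k$ exactly when $x_k$ is defined. Using \eqref{exit}, we obtain, whenever the terms are defined,
\begin{align*}
-\epsilon_i\,\bigl(h_i(b)-m_i(k,\epsilon_k)\bigr)&=(1-x_i)\Gamma_i+O(\ell_i),\\
\epsilon_k\,\bigl(h_k(b)-m_k(i,-\epsilon_i)\bigr)&=x_k\Gamma_k+O(\ell_k).
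\end{align*}
If $x_i\leq3/4$, the first expression exceeds $B_i$, because $K$ is large. By Lemma \ref{markers}(3) with $\epsilon=-\epsilon_i$ and $\eta=\epsilon_k$, the second is then defined and is at most $B_k$. This forces $x_k<1/4$. Likewise, if $x_k\geq1/4$, the second expression exceeds $B_k$. The first is then defined and is at most $B_i$, which forces $x_i>3/4$. This proves \eqref{pp}.

\medskip\noindent\emph{Step 3: excluding periodic curves.}
Suppose $g^e(c)=c$ with $e\geq1$, and let $(c_i)$ be the trajectory with $c_1=c$. Some position is defined. Otherwise $c_{i+1}=c_i$ for all $i$, and $c$ would cut no $Y_i$, although the word fills.

Start at an index whose position is defined. If that position is at most $1/2$, iterate $i\mapsto i^+$. Otherwise iterate $i\mapsto i^-$. By \eqref{pp}, all positions met afterwards are defined and lie outside $[1/4,3/4]$. Two of these indices are congruent modulo $es$. After replacing $e$ by a multiple, we therefore have an index $i$ with $|x_i-1/2|>1/4$ and an increasing chain of adjacent indices from $i$ to $i+es$. Translates of this chain join $i+tes$ to $i+(t+1)es$ for every $t\in\Z$.

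Put $Y=Y_i$ and $u=\theta_i\theta_{i+1}\cdots\theta_{i+es-1}f^e$. If $(b_k)$ is a trajectory, then so is $(f^{-e}(b_{k+es}))_k$. The new trajectory has $i$th term $u^{-1}(b_i)$ and first term $g^{-e}(b_1)$. Two facts follow. First, $u(c_i)=c_i$. Second, the position of any trajectory $(b_k)$ at $i+tes$ is $x(u^{-t}(b_i))$, where
$$x(b):=\epsilon_i\,(h_i(b)-m_i^-)/\Gamma_i .$$

Choose a curve $b$ whose projection to $C(Y)$ is within $O(1)$ of $\gamma_{w_i}(m_i^-+\epsilon_i\Gamma_i/2)$. Then $1/4<x(b)<3/4$. Apply \eqref{pp} along the chains to the trajectory with $b_i=b$. This gives
$$x(u^{-t}(b))<\tfrac14\quad\text{and}\quad x(u^t(b))>\tfrac34\qquad\text{for all }t\geq1.$$
If $x(c_i)>3/4$, replace $u$ by $u^{-1}$. Then, for every $t\geq1$, the height $h_i(b)$ lies between $h_i(c_i)$ and $h_i(u^t(b))$, at distance at least $\Gamma_i/4-O(1)$ from each. By (H3), a geodesic from $\pi_Y(c_i)$ to $\pi_Y(u^t(b))$ passes within $O(1)$ of $\pi_Y(b)$. Since $u$ fixes $c_i$ and $K$ is large, (H1) gives
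$$d_{u^{-t}(Y)}(c_i,b)=d_Y(c_i,u^t(b))\geq d_Y(c_i,b)+\Gamma_i/4-O(1)>d_Y(c_i,b)+M.$$
In particular $u^{-t}(Y)\neq Y$ for all $t\geq1$, so the domains $u^{-t}(Y)$ are pairwise distinct. In each of them, $c_i$ and $b$ are more than $M$ apart. This contradicts Theorem \ref{tools}(3).
\end{proof}

\subsubsection{Shortening a word}
Give an annular letter weight $1$ and any other letter weight $\xi(S)$. The \emph{weight} of a word is the sum of the weights of $\theta_1,\dots,\theta_s$. We use two operations.

\medskip\noindent\emph{Restriction.}
Let $\alpha_0\in A$, let $A'\leq A$ be a subgroup, and put $u_i=\theta_1(\alpha_0)\cdots\theta_{i-1}(\alpha_0)$. For $\alpha\in A'$,
\begin{equation}\label{restrict}
g(\alpha_0+\alpha)=\bigl(u_1\theta_1(\alpha)u_1^{-1}\bigr)\cdots\bigl(u_s\theta_s(\alpha)u_s^{-1}\bigr)\,g(\alpha_0).
\end{equation}
If $L_i$ does not vanish on $A'$, the $i$th factor is a letter over $A'$. If it does vanish, that factor is trivial when $Y_i$ is an annulus, and is a product of at most $\xi(S)$ annular letters otherwise. So the restriction of $g$ to a coset is a word of no greater weight.

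\medskip\noindent\emph{Sliding.}
The conjugacy class of $\theta_{l+1}(\alpha)\cdots\theta_{l+s}(\alpha)f$ does not depend on $l$. Hence, if $s\geq2$, we obtain an equivalent word by interchanging two consecutive commuting letters together with all their translates. Suppose $k\not\equiv i\pmod s$ and $Y_i$ is disjoint from $Y_l$ for all $l$ strictly between $i$ and $k$. Then repeated interchanges move $\theta_i$ next to $\theta_k$. The translates of $\theta_i$ move at the same time, and the other letters keep their order.

\begin{lemma}\label{shorten}
Let $g$ be a word that fills and is not reduced. Then one of the following holds.
\begin{enumerate}
\item On each coset of $pA$, the word $g$ is equivalent to a word of smaller weight.
\item $s=1$, $Y_1=S$, and $f$ preserves the pair of fixed points of $w_1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose (R1) fails at an index with $i^+\equiv i\pmod s$. Then $Y_i=S$ by Lemma \ref{nofill}(2). So $i^+=i+1$ and $s=1$, and (2) holds. Otherwise one of the following moves applies.

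\emph{Move I: (R2) fails for $i$ and $k$.} Then $Y_k$ is not an annulus, so $k\not\equiv i\pmod s$. Slide $\theta_i$ next to $\theta_k$ and absorb it into the boundary factor of $\theta_k$. (Boundary twists are absorbed similarly in \cite{Run}.) The weight drops by $1$.

\emph{Move II: $Y_i=Y_{i^+}$ is an annulus and $i^+\not\equiv i\pmod s$.} Slide $\theta_i$ next to $\theta_{i^+}$. Their product is one annular letter or is trivial, so the weight drops.

These two moves give an equivalent word over all of $A$, which we may then restrict to each coset.

\emph{Move III: $w_i$ and $w_{i^+}$ are parallel and non--annular, and $i^+\not\equiv i\pmod s$.} Slide the two letters together and restrict to a coset of $pA$. By \eqref{restrict}, we obtain two consecutive letters whose pieces $v,w$ are still parallel and whose exponents are divisible by $p$. Let $Y$ be their domain. By the choice of $p$, the images of $v^p$ and $w^p$ generate an infinite cyclic subgroup of $\Mod(Y)$. Choose $z\in\langle v^p,w^p\rangle$ mapping to a generator. Then $z$ is a piece with domain $Y$, and each of $v^p,w^p$ is a power of $z$ times a multitwist about $\partial Y$.

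Such multitwists commute with $z$. The product of the two letters is therefore $z^{L(\alpha)}\beta(\alpha)$ for homomorphisms $L$ and $\beta$ on $pA$. If $L\neq0$, this is one letter. If $L=0$, it is a product of at most $\xi(S)$ annular letters. In both cases the weight drops.
\end{proof}

\subsubsection{Proofs of the theorems}
\begin{proof}[Proof of Theorem \ref{main}]
Call a subset of $A$ \emph{$N$--simple} if it is a union of at most $N$ cosets of subgroups, each of index at most $N$ in a direct summand of $A$. A summand of a summand is a summand. A summand of $dA$ has index at most $d^{\operatorname{rank}A}$ in a summand of $A$. So simple subsets of boundedly many cosets of summands, or of the cosets of $dA$, together form a simple subset of $A$ with a controlled constant.

We show that the exceptional set of a word $g$ of weight $W$, over a group $A$ of rank $m$, is $N$--simple for some $N=N(S,m,W)$. We use induction on $m+W$. If $s=0$, which includes the case $m=0$, then $g$ is constant and the exceptional set is $\emptyset$ or $A$. If $s\geq1$ and $g$ does not fill, the set is $A$ by Lemma \ref{nofill}. Assume now that $g$ fills.

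If $g$ is reduced, Proposition \ref{windows} places the exceptional set in a union of level sets of the $L_i$. Their number is bounded in terms of $S$ and $W$. Each nonempty level set is a coset of the summand $\ker L_i$, which has rank $m-1$. We restrict $g$ to each of them and apply induction.

If Lemma \ref{shorten}(1) holds, we apply induction on each of the $p^m$ cosets of $pA$.

Suppose Lemma \ref{shorten}(2) holds, so that $g(\alpha)=w_1^{L_1(\alpha)}f$. If $f$ exchanges the fixed points of $w_1$, then so does every $g(\alpha)$. A loxodromic isometry has no boundary point of least period two, so every $\alpha$ is exceptional. Otherwise $w_1$ and $f$ lie in a group $F\rtimes\Z$ as in Theorem \ref{acyl}(2). Every element outside $F$ is pseudo--Anosov, since it shares a nonzero power with $w_1$. The exceptional set is then empty or a single level set of $L_1$. This completes the induction.

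Finally, each $\phi_i^q$ is pure. The computation \eqref{restrict} shows that, on each of the $q^m$ cosets of $q\Z^m$, the family $\phi_1^{n_1}\cdots\phi_m^{n_m}f$ is a word of weight at most $m\xi(S)^2$. The theorem follows.
\end{proof}

In the next two proofs, we regard $\phi^jf$ as a word over $\Z$ with $r$ letters and apply Moves I and II for as long as possible. These moves only delete or modify letters, together with their translates, and they do not change the domain of a surviving letter. We obtain an equivalent word $g$ with $s\leq r$ letters, and we may index it so that $Y_1,\dots,Y_s$ are among the original pairwise disjoint domains. Each $L_i$ is multiplication by a nonzero integer. So the preimage under $L_i$ of an interval is an interval with no more elements.

\begin{proof}[Proof of Theorem \ref{pure}]
By (b), Move II only combines twists of the same sign, so it never produces a trivial letter, and (b) continues to hold. Move I deletes an annulus about a boundary curve of a surviving domain, and every curve cutting that annulus also cuts that domain. Hence $g$ fills, by (a).

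We claim that $Y_{i^+}\neq Y_i$ for all $i$. If $i^+\equiv i\pmod s$, this is Lemma \ref{nofill}(2). If $i^+\not\equiv i\pmod s$, equality would force $Y_i$ to be an annulus by (b), and Move II would apply. It follows that $Y_{i^-}\neq Y_i$ for all $i$ as well. Since Move I does not apply, $g$ is reduced.

Now apply Proposition \ref{windows}, noting that $\ell_i\leq\xi(S)^2=O(\chi(S)^2)$. If $r=1$, all the domains are homeomorphic, so none is nested in another. Then $Y_{1^+}$ and $Y_{1^-}$ overlap $Y_1$, and one interval suffices.
\end{proof}

\begin{proof}[Proof of Theorem \ref{multi}]
If $s=0$, then $g$ is constant and the dichotomy is clear. If $s\geq1$ and $g$ does not fill, then every exponent is exceptional. Otherwise $g$ is reduced, by Lemma \ref{nofill}(2) and because Move II does not apply. Its domains are annuli, so $Y_{i^\pm}$ overlap $Y_i$. Proposition \ref{windows} then gives at most $s$ intervals with $O(\ell_1+\dots+\ell_s)$ integers in total. It remains to bound this sum.

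For $l\in\Z$, call $\{ls+1,\dots,ls+s\}$ the $l$th block. The annuli in one block are pairwise disjoint. For $1\leq i\leq s$, let $i^+$ lie in block $k_i$ and let $i^-$ lie in block $-k_i'$. Then $k_i,k_i'\geq1$ and $\ell_i\leq\max(k_i,k_i')+1\leq k_i+k_i'$.

We claim that the annuli
$$f^{-l}(Y_i),\qquad 1\leq i\leq s,\quad 0\leq l<k_i,$$
are pairwise disjoint, and in particular distinct. Take $(l,i)\neq(l',i')$ with $l\geq l'$, and apply $f^l$. We obtain $Y_i$ and $Y_{i'+(l-l')s}$. If $l=l'$, these lie in the same block. If $l>l'$, the second index lies strictly between $i$ and $i^+$. In both cases the two annuli are disjoint, which proves the claim.

Hence $\sum k_i\leq\xi(S)$. In the same way $\sum k_i'\leq\xi(S)$, and so $\sum\ell_i\leq2\xi(S)$. The last assertion of the theorem follows from Theorem \ref{pure}.
\end{proof}

\subsection{Examples}\label{examples}

\begin{example}[Ivanov's questions]\label{ex1}
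Let $S$ be the closed surface of genus $k\geq2$ defined by $y^2=x^{2k+1}-1$. Put $\zeta=e^{2\pi\sqrt{-1}/(2k+1)}$ and $\rho(x,y)=(\zeta x,y)$. For $i\in\Z/(2k+1)$, let $c_i$ be the preimage of the segment $[\zeta^i,\zeta^{i+1}]$. The curves $c_i$ fill, and $c_0$ and $c_2$ are disjoint and not isotopic.

The periodic class $f=\rho^2$ permutes the $c_i$ transitively, and $f(c_0)=c_2$. So $\phi=t_{c_0}t_{c_2}^{-1}$ satisfies Ivanov's hypothesis. However,
$$\phi^jf=t_{c_0}^j\,f\,t_{c_0}^{-j}$$
is periodic for every $j$. Both of Ivanov's questions therefore have a negative answer.

The same surface shows that proper progressions occur in Theorem \ref{main}. By Theorem \ref{pure}, we can choose $n$ so that $t_{c_0}^n\rho$ is pseudo--Anosov. Then $\rho^jt_{c_0}^n$ is reducible for $j\equiv0$ and pseudo--Anosov for $j\equiv1\pmod{2k+1}$.
\end{example}

\begin{example}[Prescribed exceptional exponents]\label{ex2}
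Let $c_1,\dots,c_{2k}$ be a chain of curves on the closed surface of genus $k\geq2$, and let $j_1,\dots,j_k$ be any integers. Put
$$\phi=\prod_{i=1}^kt_{c_{2i-1}},\qquad f=\prod_{i=1}^kt_{c_{2i-1}}^{-j_i}\ \prod_{i=1}^kt_{c_{2i}}^{-1}.$$
For $j>\max j_i$, the class $\phi^jf$ twists positively about every odd curve and negatively about every even curve of a filling chain. It is pseudo--Anosov by Penner's construction \cite{Pen}. In particular (a) holds, by Lemma \ref{nofill}, and $f$ is itself pseudo--Anosov if all the $j_i$ are negative.

The class $\phi^{j_i}f$ is supported on a regular neighborhood of the chain with $c_{2i-1}$ removed. The first homology of this neighborhood has rank $2k-1$, so the remaining curves do not fill, and $\phi^{j_i}f$ is reducible. Thus a positive multitwist about $k$ curves can have $k$ exceptional exponents that are arbitrarily far apart.
\end{example}

\begin{example}[A long interval]\label{ex3}
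We use the slow spreading of curves that underlies the upper bound on stable lengths in \cite{GT}. Let $n\geq11$ be odd, and let $S$ be the sphere with $n+2$ punctures, so that $|\chi(S)|=n$. Let $Y$ be a disk containing $n$ punctures $p_i$, $i\in\Z/n$, placed at the vertices of a regular polygon. Let $y_i$ be the curve surrounding the side $p_ip_{i+1}$. Let $\rho$ be supported on $Y$ and rotate the polygon so that $p_i\mapsto p_{i+2}$. The curves $y_i$ form one $\rho$--orbit and fill $Y$. By Theorem \ref{pure}, applied to the interior of $Y$, the class $\phi=t_{y_0}^e\rho$ is a piece with domain $Y$ for some $e$.

Up to a twist about $\partial Y$, the class $\phi^n$ is a product of three multitwists:
$$\bigl(t_{y_0}^et_{y_2}^e\cdots t_{y_{n-3}}^e\bigr)\ t_{y_{n-1}}^e\ \bigl(t_{y_1}^et_{y_3}^e\cdots t_{y_{n-2}}^e\bigr).$$
Put $d=\lfloor(n-5)/6\rfloor$. For $1\leq k\leq3d+1$, let $V_k$ be a disk neighborhood of the polygonal path $p_{-k}\cdots p_k$. For $k\leq3d$, every $y_i$ is disjoint from $V_k$ or contained in $V_{k+1}$, up to isotopy. So each of the three multitwists carries curves in $V_k$ into $V_{k+1}$. It follows that $y'=\phi^{nd}(y_0)$ lies in $V_{3d+1}$. Since $3d+1<(n-1)/2$, this disk is disjoint from the twice--punctured disk bounded by $y=y_{(n-1)/2}$.

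Each of the pairs $(y,y')$ and $(y,y_0)$ thus bounds two disjoint twice--punctured disks. Choose $f\in\Mod(S)$ with $f(y)=y$ and $f(y')=y_0$. If $f$ fixes $\partial Y$, replace it by $t_zf$, where $z$ crosses $\partial Y$ and misses $y$ and $y_0$. The only curve not cutting $Y$ is $\partial Y$, so $Y$ and $f(Y)$ now fill. Yet $f$ fixes $y$, and $\phi^{nd}f$ fixes $y'$. So $0$ and $nd\geq n(n-10)/6$ are both exceptional.
\end{example}

\begin{example}[Distance four]\label{ex4}
Let $c$ be a non--separating curve, let $d_S(a,c)=2$, and let $y$ be disjoint from both $a$ and $c$. Let $f$ be a high power of a piece with domain $S\setminus c$. By Theorem \ref{tools}(2), every geodesic from $a$ to $f(a)$ passes through $c$, so $d_S(a,f(a))=4$. The infinitely many classes $t_y^j$ all fix $a$, and every $t_y^jf$ fixes $c$. Hence Theorem \ref{coset} fails at distance $4$.
\end{example}

\end{document}
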